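\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}

\newcommand{\cb}{\mathcal B}
\newcommand{\cg}{\mathcal G}
\newcommand{\cl}{\mathcal L}
\newcommand{\cn}{\mathcal N}
\newcommand{\bl}{\operatorname{Bl}}
\newcommand{\zero}{\hat 0}
\newcommand{\pr}{\noindent{\bf Proof. }}
\renewcommand{\abstractname}{Summary}

\newtheorem{thm}{Theorem}[section]
\newtheorem{df}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\title{Nested Sets from a Closed Formula for Iterated Blowups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Feichtner \& Kozlov, a finite meet-semilattice turns into
the face poset of a nested set complex when the elements of a building set
are blown up from the top down. We give a short proof from the definitions.
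The iterated blowup is written explicitly as an ideal in the product of
the semilattice with a Boolean lattice. This description needs no building
set hypothesis, and a single product decomposition then shows that it lists
the nested sets.
\end{abstract}

\maketitle

\section{The motivation for a direct proof}

Building sets and nested sets come from the compactifications of Fulton \&
MacPherson \cite{FM94} and the arrangement models of De~Concini \& Procesi
\cite{DP95}. Feichtner \& Kozlov defined both notions, along with an
operation of blowing up, for every finite meet-semilattice. Their Main
Theorem, \cite[Theorem~3.4]{FK04} and \cite[Theorem~2.3.4]{Ko01}, identifies
the outcome of blowing up a whole building set, larger elements first, with
the face poset of the complex of nested sets. We reprove it in full
generality as Theorem~\ref{thm_main}.

The original argument carries the building set along through the sequence of
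blowups. One determines the joins in a blowup, shows that the building set
gives rise to a building set there, and compares the old and the new nested
sets case by case. At the end one shows that all lower intervals have become
Boolean. These steps draw on a structure theory developed beforehand,
\cite[Propositions 2.3, 2.5, 2.8]{FK04}. Giordani, Pagaria \& Siconolfi
\cite{GPS24} follow the same plan in their extension to local lattices, and
Bibby, Denham \& Feichtner \cite{BDF22} build on it in their study of the
intermediate stages for geometric lattices.

We compute the iterated blowup first and bring in the building set only
afterwards. All stages are ideals in products of the given semilattice with
Boolean lattices, so joins are taken coordinatewise, and the definition of a
blowup becomes a two-line recursion. Its solution is
formula~\eqref{eq_formula}. In this way no building set or nested set is ever
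considered in a blown-up semilattice, and no interval has to be recognized as
Boolean. The proof consists of Propositions~\ref{prop_nested}
and~\ref{prop_formula} and quotes no earlier result.

Several of the ingredients have precedents. That a single blowup is locally a
product with a two-element chain is observed in
\cite[proof of Proposition~3.3]{FK04} and in \cite[Section~2.3]{BDF22}. The
coordinate argument in Proposition~\ref{prop_nested} is the one by which
Backman \& Danner \cite[Section~2]{BD24} reprove a part of
\cite[Proposition~2.8]{FK04}. The notion of an admissible set is the lattice
form of the condition that defines Lyubeznik's resolution \cite{Ly88}; see
\cite{BZ91,No02} for the related rooted complexes. We are not aware of an
earlier occurrence of formula~\eqref{eq_formula}, or of a proof of the Main
Theorem along these lines.

\medskip\noindent
The paper is arranged as follows.

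\smallskip\noindent
{\bf Section \ref{sect_nested}.} We recall the definitions, and characterize
nested sets by one non-inequality for each element of the building set.

\smallskip\noindent
{\bf Section \ref{sect_blowups}.} We prove the formula for iterated blowups
and read off the Main Theorem.

\smallskip\noindent
{\bf Section \ref{sect_beyond}.} As a by-product, we determine all subsets,
building or not, for which the conclusion of the theorem holds.

\section{Building sets and nested sets}\label{sect_nested}

\subsection{Conventions}

A {\em semilattice} is a finite nonempty meet-semilattice; its least element
is $\zero$. A subset $A$ has a join $\bigvee A$ exactly when it has an upper
bound, the join being the meet of all upper bounds. In particular
$\bigvee\emptyset=\zero$. An {\em ideal} is a nonempty downward closed subset.
An ideal $P$ of a semilattice $M$ is again a semilattice, and two elements
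of $P$ have a join in $P$ if and only if their join in $M$ exists and lies
in~$P$. Face posets contain the empty face, and $[k]=\{1,\dots,k\}$.

Throughout, $\cl$ is a semilattice and
$\cg=\{G_1,\dots,G_t\}$ is a subset\footnote{We exclude $\zero$ as in
\cite{FK04}. This has to be understood in \cite{Ko01} as well, since the
blowup at $\zero$ is empty.} of $\cl\setminus\{\zero\}$, listed without
repetitions in a {\em non-increasing order}: $G_i>G_j$ implies $i<j$.
Equivalently,
\begin{equation}\label{eq_order}
  G_i\not\leq G_j\qquad\text{whenever } i<j .
\end{equation}
For $S\subseteq\cg$, the {\em $i$th tail} of $S$ is
$S_i=S\cap\{G_{i+1},\dots,G_t\}$.

\subsection{The definitions of Feichtner \& Kozlov}

\begin{df}
The {\bf factors} of $x\in\cl$ are the maximal elements $x_1,\dots,x_m$ of
$\{g\in\cg\mid g\leq x\}$. We call $\cg$ a {\bf building set} if every
$x\neq\zero$ admits a poset isomorphism
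\[
  \varphi_x:[\zero,x_1]\times\dots\times[\zero,x_m]\longrightarrow[\zero,x]
\]
that sends $(\zero,\dots,x_j,\dots,\zero)$ to $x_j$ for each $j\in[m]$.
\end{df}

For a building set, every $x\neq\zero$ has at least one factor, because an
empty product has only one element.

\begin{df}\label{df_nested}
A set $S\subseteq\cg$ is {\bf nested} if every antichain in $S$ with two or
more elements has a join, and this join lies outside $\cg$. We write
$\cn(\cg)$ for the simplicial complex of nested sets.
\end{df}

\subsection{Nested sets in terms of tails}

\begin{df}
A set $S\subseteq\cg$ is {\bf admissible} if $\bigvee S$ exists and
$G_i\not\leq\bigvee S_i$ for all $i\in[t]$.
\end{df}

\begin{prop}\label{prop_nested}
Let $\cg$ be a building set. The following conditions on $S\subseteq\cg$ are
equivalent:
\begin{enumerate}
\item $S$ is admissible;
\item $S$ is nested.
\end{enumerate}
\end{prop}

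\pr

\noindent
\underline{(1)$\Rightarrow$(2)}: An antichain $A\subseteq S$ with $|A|\geq2$
is bounded by $\bigvee S$, so it has a join. If this join were some $G_i$, all
elements of $A$ would lie strictly below $G_i$. Then $A\subseteq S_i$, and
$G_i\leq\bigvee S_i$, contrary to~(1).

\smallskip\noindent
\underline{(2)$\Rightarrow$(1)}: A subset $T\subseteq S$ has the same upper
bounds as the antichain $\max T$. Whether this antichain has no element, one
element, or more, we see that
\begin{equation}\label{eq_joins}
  \textstyle\bigvee T\text{ exists, and it belongs to $\cg$ only if it
  belongs to $T$.}
\end{equation}
In particular $\bigvee S$ exists. Suppose that $G_i\leq x$, where
$x=\bigvee S_i$. Number the factors $x_1,\dots,x_m$ of $x$ so that
$G_i\leq x_1$, and let $z\leq x_1$ be the join of those elements of $S_i$
which lie below $x_1$.

Use $\varphi_x$ to write the elements of $[\zero,x]$ as $m$-tuples; then
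$z=(z',\zero,\dots,\zero)$ for some $z'\leq x_1$. Every element of $S_i$ lies
below a factor of $x$, hence below one of $z,x_2,\dots,x_m$. So
$(z',x_2,\dots,x_m)$ is an upper bound of $S_i$, and must be the top element
$x=(x_1,\dots,x_m)$. Thus $z=x_1\in\cg$, and \eqref{eq_joins} gives
$x_1\in S_i$. This means that $G_i\leq x_1=G_j$ for some $j>i$, which
contradicts~\eqref{eq_order}.
\qed

\section{Iterated combinatorial blowups}\label{sect_blowups}

\subsection{A single blowup}

\begin{df}
Let $P$ be a semilattice and $\alpha\in P\setminus\{\zero\}$. The
{\bf combinatorial blowup} $\bl_\alpha P$ has an element $p$ for each $p\in P$
with $p\not\geq\alpha$, and a further element $[\alpha,p]$ for each such $p$
for which $p\vee\alpha$ exists in $P$. Its order relations are
\[
  q\leq p,\qquad q\leq[\alpha,p],\qquad[\alpha,q]\leq[\alpha,p],
\]
whenever $q\leq p$ in $P$ and both sides are elements of $\bl_\alpha P$.
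\end{df}

Writing $(p,0)$ for $p$ and $(p,1)$ for $[\alpha,p]$, we see that
$\bl_\alpha P$ is an induced subposet of $P\times\{0<1\}$.

Put $\bl_0\cl=\cl$ and $\bl_k\cl=\bl_{G_k}(\bl_{k-1}\cl)$ for $k\in[t]$. Here
$G_k$ is regarded as an element of $\bl_{k-1}\cl$; by \eqref{eq_order}, none of
the earlier blowups removes it.

\subsection{The closed formula}

Let $\cb_k$ be the lattice of all subsets of $\{G_1,\dots,G_k\}$. We identify
$\cb_{k-1}\times\{0<1\}$ with $\cb_k$ by sending $(S,0)$ to $S$ and $(S,1)$ to
$S\cup\{G_k\}$. For $0\leq k\leq t$ define
\begin{equation}\label{eq_formula}
  P_k=\Bigl\{(y,S)\in\cl\times\cb_k\Bigm|
  \textstyle y\vee\bigvee S\text{ exists, and }
  G_i\not\leq y\vee\bigvee S_i\text{ for all }i\in[k]\Bigr\}.
\end{equation}
The conditions hold for $(\zero,\emptyset)$, and they persist when $y$ or $S$
is made smaller. Hence $P_k$ is an ideal of $\cl\times\cb_k$, and in
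particular a semilattice. In the next statement $\cg$ need not be a building
set.

\begin{prop}\label{prop_formula}
For $0\leq k\leq t$ we have $\bl_k\cl=P_k$, where an element $y\in\cl$ which
has not been removed corresponds to $(y,\emptyset)$.
\end{prop}

\pr
We use induction on $k$, the case $k=0$ being clear. Assume that
$\bl_{k-1}\cl=P_{k-1}$. We have to blow up $\alpha=(G_k,\emptyset)$, and the
result is an induced subposet of
$\cl\times\cb_{k-1}\times\{0<1\}=\cl\times\cb_k$. It remains to list its
elements.

Let $(y,S)\in\cl\times\cb_{k-1}$. This pair lies above $\alpha$ if and only if
$G_k\leq y$, and its join with $\alpha$ in $\cl\times\cb_{k-1}$ is
$(y\vee G_k,S)$, provided $y\vee G_k$ exists. Since $P_{k-1}$ is an ideal, the
definition of the blowup reads
\begin{align*}
  (y,S)\in\bl_k\cl
    &\iff G_k\not\leq y\ \text{ and }\ (y,S)\in P_{k-1},\\
  (y,S\cup\{G_k\})\in\bl_k\cl
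    &\iff G_k\not\leq y\ \text{ and }\ (y\vee G_k,S)\in P_{k-1},
\end{align*}
where the last condition includes the existence of $y\vee G_k$.

Compare this with \eqref{eq_formula} for the pair on the left. In both lines,
$G_k\not\leq y$ is the condition for $i=k$, because the $k$th tail is empty.
Membership in $P_{k-1}$ amounts to the existence of the join together with the
conditions for $i<k$. In the second line this is because
$(S\cup\{G_k\})_i=S_i\cup\{G_k\}$ for $i<k$. Hence $\bl_k\cl=P_k$.
\qed

\subsection{The Main Theorem}

\begin{thm}[Feichtner \& Kozlov]\label{thm_main}
Let $\cg=\{G_1,\dots,G_t\}$ be a building set of a semilattice $\cl$, listed in
any non-increasing order. Then $\bl_t\cl$ is the face poset of $\cn(\cg)$. More
precisely, as a subposet of $\cl\times\cb_t$,
\begin{equation}\label{eq_main}
  \bl_t\cl=\{\zero\}\times\cn(\cg).
\end{equation}
\end{thm}

\pr
By Proposition~\ref{prop_formula}, $\bl_t\cl=P_t$. If $(y,S)\in P_t$, then $y$
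lies above no $G_i$. So $y$ has no factors, and $y=\zero$. Finally,
$(\zero,S)\in P_t$ says that $S$ is admissible, which by
Proposition~\ref{prop_nested} means that $S$ is nested.
\qed

\begin{rem}
Under \eqref{eq_main}, the atom $[G_k,\zero]$ created in the $k$th step becomes
the vertex $G_k$ of $\cn(\cg)$. The identification is therefore the one given
in \cite{FK04,Ko01}.
\end{rem}

\section{Beyond building sets}\label{sect_beyond}

Definition~\ref{df_nested} makes sense for every
$\cg\subseteq\cl\setminus\{\zero\}$. The implication (1)$\Rightarrow$(2) of
Proposition~\ref{prop_nested} and observation~\eqref{eq_joins} were proved
without the building set hypothesis. So we can say exactly how much of this
hypothesis the Main Theorem requires.

\begin{prop}\label{prop_exact}
For $\cg\subseteq\cl\setminus\{\zero\}$ the following are equivalent:
\begin{enumerate}
\item identity \eqref{eq_main} holds for every non-increasing order on $\cg$;
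\item $\cg$ contains all atoms of $\cl$, and whenever $S$ is nested and
$g\in\cg$ satisfies $g\leq\bigvee S$, some element of $S$ lies above $g$.
\end{enumerate}
\end{prop}

\pr
By \eqref{eq_formula}, an element $y$ occurs as a first coordinate in $P_t$ if
and only if it lies above no element of $\cg$. Hence
$P_t\subseteq\{\zero\}\times\cb_t$ if and only if $\cg$ contains all atoms. We
may assume that it does. Then \eqref{eq_main} is equivalent to the statement
that every nested set is admissible.

\smallskip\noindent
\underline{(2)$\Rightarrow$(1)}: If $S$ is nested, so is $S_i$. Thus
$G_i\leq\bigvee S_i$ would give $G_i\leq G_j$ for some $j>i$,
contradicting~\eqref{eq_order}.

\smallskip\noindent
\underline{(1)$\Rightarrow$(2)}: Let $S$ be nested, and suppose that none of
its elements lies above $g\in\cg$. Choose a non-increasing order which begins
with the elements of $\{h\in\cg\mid h\geq g\}$, and let $g=G_i$. Then $S_i=S$,
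and admissibility gives $g\not\leq\bigvee S$.
\qed

\begin{exam}
Let $\cl$ be a distributive lattice and $\cg$ the set of its join-irreducible
elements. A join-irreducible element below a join lies below one of the terms,
so condition (2) holds. All subsets of $\cg$ are nested, and $\bl_t\cl$ is a
Boolean lattice. Yet $\cg$ need not be a building set. In the five-element
lattice given by $\zero<a<b<\hat1$ and $a<c<\hat1$, the factors of $\hat1$ are
$b$ and $c$, and $[\zero,b]\times[\zero,c]$ has nine elements.
\end{exam}

\begin{exam}
Let $\cl$ be a geometric lattice and $\cg$ the set of its atoms, in any order.
Then $G_i\leq\bigvee S_i$ holds exactly when $S_i\cup\{G_i\}$ contains a circuit
through $G_i$. So $S$ is admissible if and only if it contains no broken
circuit, that is, no circuit with its first element removed. By
Proposition~\ref{prop_formula}, blowing up the atoms one after another yields
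the face poset of the broken circuit complex.
\end{exam}

\end{document}
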